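\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Le}{\mathrm{L}}
\newcommand{\Be}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of interpolation with partially vanishing trace]{A short proof of the interpolation theorem for Sobolev functions with partially vanishing trace}
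\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Bechtel and Egert on real and complex interpolation of Sobolev spaces with a partial Dirichlet condition is derived from the maximal theorem and textbook interpolation formulas on $\R^d$. The proof uses one explicit averaging operator and a telescoping sum. It needs only that the open set is $d$-regular and the Dirichlet part is $(d-1)$-regular, and it also identifies the interpolation spaces of critical smoothness $s=1/p$. One borderline case of the original statement is corrected.
\end{abstract}

\maketitle

\section{Introduction and main results}

Elliptic and parabolic problems with mixed boundary conditions are posed in Sobolev spaces $\W^{1,p}_D(O)$, whose elements vanish on a part $D$ of the boundary of an open set $O\subseteq\R^d$. Initial data, nonlinear terms and fractional powers of the differential operator lead to the interpolation spaces between $\Le^p(O)$ and $\W^{1,p}_D(O)$. One expects these to be the usual spaces of fractional order $s$, with the Dirichlet condition present for $s>1/p$ and absent for $s<1/p$.

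This was confirmed in \cite{GGKR} for a class of sets described by Lipschitz charts, and for $p=2$ in \cite{AKM,EHT}. The general result is due to Bechtel and Egert \cite[Thm.~1.1]{BE}. They localize to a half-space and interpolate on its boundary, passing through spaces of negative order. Their argument draws on the trace and extension theorems of Jonsson--Wallin, Rychkov's extension operator, Sickel's multiplier theorem, a semigroup extension, and reiteration theorems including Wolff's. For the real method there are other approaches: see \cite[Thm.~1.4]{BE} and \cite{CYZ} for fixed $p$, and the abstract theory in \cite{Audiard}. We know of no second proof that includes the complex method and varying integrability.

Here we give a proof that uses none of the tools just listed. We trade the trace condition, which makes sense in only one of the two spaces, for a weighted integrability condition, which makes sense in both. An averaging operator then separates the weight from the smoothness. Its mapping properties need to be checked only for smoothness $0$ and $1$, and no fractional norm is ever computed.

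\subsection{Geometric setting}
\label{sec:setting}

Let $d\ge2$. Throughout, $O\subseteq\R^d$ is open and \emph{$d$-regular}, and $D\subseteq\cl O$ is \emph{$(d-1)$-regular}. That is, for $0<r\le1$,
\begin{align}
 |O\cap\B(x,r)|&\gtrsim r^d &&(x\in\cl O), \label{eq:O}\\
 \cH^{d-1}(D\cap\B(z,r))&\approx r^{d-1} &&(z\in D). \label{eq:D}
\end{align}
The sets may be unbounded and $D$ need not be closed.

In \cite[Thm.~1.1]{BE} it is assumed that $D\subseteq\partial O$ satisfies \eqref{eq:D} and that \eqref{eq:O} holds for $x\in\partial O$. This gives \eqref{eq:O} for $x\in O$ as well, since $\B(x,r/2)$ either lies in $O$ or contains a boundary point. We do not need the further hypotheses made there, namely thickness of $\R^d\setminus O$, Lipschitz charts around $\cl{\partial O\setminus D}$, and porosity of the interface between $D$ and $\partial O\setminus D$.

\subsection{Main results}

The letter $\X$ stands for $\Be$ (Bessel potential spaces) or $\W$ (fractional Sobolev spaces). The spaces are those of \cite{BE} and are recalled in Section~\ref{sec:spaces}. Whenever $p_0,p_1\in(1,\infty)$, $s_0,s_1\in[0,1]$ and $\theta\in(0,1)$ are given, we put
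\[
 \frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\qquad s=(1-\theta)s_0+\theta s_1.
\]

\begin{theorem}
\label{thm:main}
Let $O$ and $D$ be as in Section~\ref{sec:setting}. Suppose that $p_0,p_1\in(1,\infty)$, $0\le s_0<1/p_0$, $1/p_1<s_1\le1$ and $\theta\in(0,1)$. Then, with equivalent norms,
\begin{align}
 \tag{a}\label{a}
 [\X^{s_0,p_0}(O),\X_D^{s_1,p_1}(O)]_\theta&=
 \begin{cases}\X_D^{s,p}(O)&\text{if }s>1/p,\\ \X^{s,p}(O)&\text{if }s<1/p,\end{cases}\\[4pt]
 \tag{b}\label{b}
 (\X^{s_0,p_0}(O),\X_D^{s_1,p_1}(O))_{\theta,p}&=
 \begin{cases}\W_D^{s,p}(O)&\text{if }s>1/p,\\ \W^{s,p}(O)&\text{if }s<1/p.\end{cases}
\end{align}
In \eqref{a} with $\X=\W$ we assume $s_0\ne0$ and $s_1\ne1$. In \eqref{b} with $\X=\Be$ and $s_0=s_1$, the letter $\W$ on the right is to be replaced by $\Be$.
\end{theorem}

The last sentence is missing from \cite[Thm.~1.1]{BE}. It is a necessary correction, see Remark~\ref{rem:correction}.

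We deduce Theorem~\ref{thm:main} from a result in which the value $1/p$ plays no role. Put
\[
 \delta(x)\coloneqq\min\{1,\dist(x,D)\}.
\]
Let $\Le^p_s(O)$ be the weighted Lebesgue space with norm $\|\delta^{-s}f\|_{\Le^p(O)}$, and equip
\[
 \X^{s,p}_\delta(O)\coloneqq\X^{s,p}(O)\cap\Le^p_s(O)
\]
with the sum of the two norms. The following convention lets us treat all cases together.

\begin{definition}
\label{def:bracket}
The bracket $\langle\cdot\,,\cdot\rangle$ and the letter $\Z$ have one of two meanings.
\begin{enumerate}
 \item[(C)] The bracket is $[\cdot\,,\cdot]_\theta$ and $\Z=\X$. If $\X=\W$, we assume $s_0,s_1\in(0,1)$.
 \item[(R)] The bracket is $(\cdot\,,\cdot)_{\theta,p}$. We put $\Z=\W$ if $s_0\ne s_1$, and $\Z=\X$ if $s_0=s_1$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:weighted}
Let $O$ and $D$ be as in Section~\ref{sec:setting}. For $p_0,p_1\in(1,\infty)$, $s_0,s_1\in[0,1]$ and $\theta\in(0,1)$ we have, with equivalent norms,
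\begin{equation}
 \tag{c}\label{c}
 \big\langle\X^{s_0,p_0}_\delta(O),\X^{s_1,p_1}_\delta(O)\big\rangle=\Z^{s,p}_\delta(O).
\end{equation}
\end{theorem}

This is proved in Section~\ref{sec:weighted}. Theorem~\ref{thm:main} follows by a Hardy inequality, which we prove in Section~\ref{sec:main}.

Several of the ideas have a history. Hardy inequalities enter this interpolation problem in \cite{EHT} and \cite[Sec.~6]{BE}. A weighted term serves as the boundary condition in \cite{Bechtel}, and describes real interpolation spaces on $(\epsilon,\delta,D)$-domains in \cite{CYZ}. The spaces $\X^{s,p}_\delta$ are close relatives of Triebel's refined localization spaces \cite{T08}, whose complex interpolation is studied by means of wavelets in \cite{HS}. Our averaging operator is a mollifier of variable radius, compare \cite{Burenkov}, and a continuous form of the Whitney extension by local means in \cite{Shvartsman,HKT}. Hardy inequalities of the kind we need are known \cite{IV1,IV2,DV}, and the summation over scales that we use to prove ours is standard; it also appears in \cite{Audiard}. Our contribution is to use the averaging operator to interpolate the intersection $\X^{s,p}\cap\Le^p_s$ directly, and to reduce all estimates involving smoothness to $\Le^p$ and $\W^{1,p}$.

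\subsection{Extensions and generalizations}

The proof also settles the case left out in Theorem~\ref{thm:main}. The outcome is a space of Lions--Magenes type.

\begin{corollary}
\label{cor:critical}
If $s=1/p$ in the situation of Theorem~\ref{thm:main}, then
\[
 \big\langle\X^{s_0,p_0}(O),\X^{s_1,p_1}_D(O)\big\rangle
 =\Big\{f\in\Z^{1/p,p}(O):\int_O\frac{|f|^p}{\delta}\dd x<\infty\Big\}.
\]
\end{corollary}

Theorem~\ref{thm:main} contains \cite[Thm.~1.4]{BE}, without regularity of $\partial O$ or uniform regularity of $D$. Dirichlet parts of other dimensions are covered by Remark~\ref{rem:ell}. We do not revisit the complementary results of \cite{BE} on smoothness outside $[0,1]$.

\section{Notation and background}

We write $\fint_B$ for the mean over a ball $B$, and $M$ for the Hardy--Littlewood maximal operator, which is bounded on $\Le^p$ for $1<p<\infty$. Function spaces written without a domain are taken on $\R^d$. Implicit constants depend only on $d$, the exponents, and the constants in \eqref{eq:O} and \eqref{eq:D}. The distance to the empty set is $\infty$.

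\subsection{Geometry}

Let $\mu$ be the restriction of the Hausdorff measure $\cH^{d-1}$ to $D$. Then
\begin{equation}
\label{eq:upper}
 \mu(\B(x,r))\lesssim r^{d-1}\qquad(x\in\R^d,\ 0<r\le3),
\end{equation}
because $D\cap\B(x,r)$ is covered by boundedly many balls of radius $r/3$ centered in $D$.

\begin{lemma}
\label{lem:geometry}
The sets $\partial O$ and $\cl D$ have Lebesgue measure zero. Moreover, there is $\kappa\in(0,1/2]$ such that
\[
 |\{x\in\B(z,r):\delta(x)\ge\kappa r\}|\ge\tfrac12|\B(z,r)|\qquad(z\in D,\ 0<r\le1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:O}, no point of $\partial O$ is a density point of $\partial O$. Hence $|\partial O|=0$. Let $z\in D$ and $0<t\le r\le1$. If $\delta(x)<t$, then $\B(x,2t)$ contains a ball of radius $t$ centered in $D$. So \eqref{eq:D}, Fubini's theorem and \eqref{eq:upper} give
\[
 t^{d-1}\,|\B(z,r)\cap\{\delta<t\}|\lesssim\int_{\B(z,r)}\mu(\B(x,2t))\dd x\lesssim t^d\mu(\B(z,3r))\lesssim t^dr^{d-1}.
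\]
Divide by $t^{d-1}$. Letting $t\to0$ shows $|\cl D|=0$, and taking $t=\kappa r$ with small $\kappa$ gives the last claim.
\end{proof}

\subsection{Function spaces}
\label{sec:spaces}

Let $p\in(1,\infty)$ and $s\in[0,1]$. On $\R^d$ we have the Bessel potential space $\Be^{s,p}=(1-\Delta)^{-s/2}\Le^p$ and the Sobolev--Slobodeckij space $\W^{s,p}$. Both equal $\Le^p$ for $s=0$ and the Sobolev space $\W^{1,p}$ for $s=1$. For $s>1/p$ the subspace $\X^{s,p}_D$ consists of those $f\in\X^{s,p}$ whose trace in the sense of \cite{JW} vanishes:
\begin{equation}
\label{eq:trace}
 \lim_{r\to0}\fint_{\B(z,r)}f\dd x=0\qquad\text{for $\mu$-almost every }z\in D.
\end{equation}
The spaces $\X^{s,p}(O)$ and $\X^{s,p}_D(O)$ consist of the restrictions to $O$ of functions in $\X^{s,p}$ and $\X^{s,p}_D$, and carry the quotient norms. The spaces $\Le^p_s$ and $\X^{s,p}_\delta$ on $\R^d$ are defined in the same way as on $O$.

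We need two standard facts on first-order spaces. If $f\in\W^{1,p}$, then for almost every $x$ and all $r>0$,
\begin{equation}
\label{eq:poincare}
 \fint_{\B(x,r)}|f(y)-f(x)|\dd y\le r\,M(|\nabla f|)(x).
\end{equation}
Indeed, $|f(x+h)-f(x)|\le|h|\int_0^1|\nabla f(x+th)|\dd t$ for almost every $(x,h)$, and we average over $|h|<r$. The second fact concerns extension by zero.

\begin{lemma}
\label{lem:zero}
Let $F\subseteq\R^d$ be closed and $\rho\coloneqq\min\{1,\dist(\cdot\,,F)\}$. Suppose that $u$ vanishes almost everywhere on $F$ and is weakly differentiable on $\R^d\setminus F$, with $v\coloneqq|u|/\rho+|\nabla u|\in\Le^p(\R^d\setminus F)$. Then $u\in\W^{1,p}$ and $\|u\|_{\W^{1,p}}\lesssim\|v\|_{\Le^p(\R^d\setminus F)}$.
\end{lemma}

\begin{proof}
The Lipschitz functions $\eta_n\coloneqq\min\{1,(n\rho-1)_+\}$ vanish near $F$ and satisfy $|\nabla\eta_n|\le2/\rho$. Thus $\|\eta_nu\|_{\W^{1,p}}\lesssim\|v\|_{\Le^p(\R^d\setminus F)}$. Since $\eta_nu\to u$ in $\Le^p$, the claim follows by weak compactness.
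\end{proof}

\subsection{Interpolation}

From the abstract theory we use only that bounded linear operators interpolate. The concrete input is the following.

\begin{proposition}
\label{prop:textbook}
Let $p_0,p_1\in(1,\infty)$, $s_0,s_1\in[0,1]$ and $\theta\in(0,1)$. In both cases of Definition~\ref{def:bracket} we have on $\R^d$, with equivalent norms,
\[
 \langle\X^{s_0,p_0},\X^{s_1,p_1}\rangle=\Z^{s,p}
 \qquad\text{and}\qquad
 \langle\Le^{p_0}_{s_0},\Le^{p_1}_{s_1}\rangle=\Le^p_s.
\]
\end{proposition}

The first formula is in \cite[Sec.~2.4.1--2.4.2]{T78}. The second is the Stein--Weiss formula and its real counterpart, which hold for arbitrary weights; see \cite[Sec.~5.4--5.5]{BL} or \cite[Sec.~1.18.5]{T78}.

\begin{corollary}
\label{cor:endpoints}
Fix $p\in(1,\infty)$. Let each of $(U_s)_s$ and $(V_s)_s$ be one of the scales $(\X^{s,p})_s$ and $(\Le^p_s)_s$. A linear operator that is bounded $U_s\to V_s$ for $s=0$ and $s=1$ is so for all $s\in[0,1]$, with a bound controlled by the two given ones.
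\end{corollary}

\begin{proof}
Use the complex method if $\X=\Be$ and the real method if $\X=\W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weighted}}
\label{sec:weighted}

\subsection{Road map}

The difficulty is that interpolation does not in general commute with intersections. We construct an operator $\cK$ that averages at scale $\delta(x)$ around $x$, and split
\[
 g=(g-\cK g)+\cK g.
\]
The first term lies in $\X^{s,p}\cap\Le^p_s$ as soon as $g\in\X^{s,p}$, and the second as soon as $g\in\Le^p_s$. Hence each term can be interpolated in a single known scale. The same construction, with $\cl O$ in place of $\cl D$, extends functions from $O$ to $\R^d$.

\subsection{The averaging operator}

Let $F$ be either $\cl D$ or $\cl O$. Put $\rho\coloneqq\min\{1,\dist(\cdot\,,F)\}$, so that $\rho\le\delta$, and let
\[
 w(x,y)\coloneqq\big(3\rho(x)-|x-y|\big)_+.
\]
For $f\in\Le^1_{\mathrm{loc}}(\R^d)$ define
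\[
 \cA_Ff(x)\coloneqq(1-\rho(x))\,\frac{\int_Ow(x,y)f(y)\dd y}{\int_Ow(x,y)\dd y}\qquad\text{if }0<\dist(x,F)\le1.
\]
Set $\cA_Ff\coloneqq f$ on $F$, and $\cA_Ff\coloneqq0$ at all remaining points.

\begin{lemma}
\label{lem:average}
Let $p\in(1,\infty)$ and $s\in[0,1]$.
\begin{enumerate}
 \item[(i)] $\cA_F$ is bounded on $\Le^p_s$.
 \item[(ii)] $1-\cA_F$ is bounded $\X^{s,p}\to\X^{s,p}_\delta$. In particular, $\cA_F$ is bounded on $\X^{s,p}$.
 \item[(iii)] If $F=\cl D$, then $\cA_F$ is bounded $\Le^p_s\to\X^{s,p}_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cA=\cA_F$ and $B_x=\B(x,3\rho(x))$. Let $0<\dist(x,F)\le1$ and let $z\in F\subseteq\cl O$ be a point nearest to $x$. Then $w(x,\cdot)\ge\rho(x)$ on $\B(z,\rho(x))$, so by \eqref{eq:O} the denominator is $\gtrsim\rho(x)^{d+1}$. The function $w$ is $4$-Lipschitz in $x$, is at most $3\rho(x)$, and vanishes for $y\notin B_x$. Hence the numerator $N$ is locally Lipschitz, with $|N|+\rho|\nabla N|\lesssim\rho\int_{B_x}|f|$. With $f=1$ this applies to the denominator as well. The factor $1-\rho$ vanishes where $\dist(\cdot\,,F)=1$. So $\cA f$ is locally Lipschitz on $\R^d\setminus F$, and the quotient rule gives
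\begin{equation}
\label{eq:basic}
 |\cA f(x)|+\rho(x)|\nabla\cA f(x)|\lesssim\fint_{B_x}|f|\dd y\qquad\text{for almost every }x\notin F.
\end{equation}
All three claims follow from this estimate.

(i) On $B_x$ we have $\delta\le\delta(x)+3\rho(x)\le4\delta(x)$. Therefore
\begin{equation}
\label{eq:weight}
 \delta(x)^{-s}\fint_{B_x}|f|\dd y\le4^sM(\delta^{-s}f)(x)\qquad(x\notin F).
\end{equation}
Since $\cA f=f$ on $F$, the maximal theorem gives the claim.

(ii) By Corollary~\ref{cor:endpoints}, applied to each of the two target scales, it suffices to treat $s=0$ and $s=1$. The case $s=0$ follows from (i). Let $f\in\W^{1,p}$. For constants $c$ we have $\cA f=\cA(f-c)+c(1-\rho)$ outside $F$. In particular, \eqref{eq:basic} holds for all the functions $f-c$ outside a single null set. Choosing $c=f(x)$ and using \eqref{eq:poincare}, we obtain
\[
 \frac{|f-\cA f|}{\rho}+|\nabla\cA f|\lesssim M(|\nabla f|)+|f|\qquad\text{almost everywhere outside }F.
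\]
As $f-\cA f$ vanishes on $F$, Lemma~\ref{lem:zero} bounds its $\W^{1,p}$-norm by a multiple of $\|f\|_{\W^{1,p}}$. Its $\Le^p_1$-norm obeys the same bound because $\rho\le\delta$.

(iii) By (i) and Corollary~\ref{cor:endpoints}, only the boundedness $\Le^p_1\to\W^{1,p}$ remains to be shown. Now $\rho=\delta$, so \eqref{eq:basic} and \eqref{eq:weight} yield $|\cA f|/\rho+|\nabla\cA f|\lesssim M(f/\delta)$ almost everywhere outside $F$. Since $|F|=0$, Lemma~\ref{lem:zero} applies to $\cA f$.
\end{proof}

We put $\cK\coloneqq\cA_{\cl D}$. Since $|\partial O|=0$, the function $\cA_{\cl O}\,g$ depends only on $g|_O$, and it equals $g$ on $O$. Thus $\Ext(g|_O)\coloneqq\cA_{\cl O}\,g$ defines a linear extension operator. By (i) and (ii) it is bounded as a map
\begin{equation}
\label{eq:extension}
 \Ext:\X^{s,p}(O)\to\X^{s,p}\qquad\text{and}\qquad\Ext:\Le^p_s(O)\to\Le^p_s.
\end{equation}
Neither $\cK$ nor $\Ext$ depends on $\X$, $s$ or $p$.

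\subsection{Conclusion of the proof}

Let $Y_j\coloneqq\X^{s_j,p_j}_\delta(O)$ for $j=0,1$, and let $Y\coloneqq\langle Y_0,Y_1\rangle$.

By \eqref{eq:extension}, $\Ext$ maps $Y_j$ boundedly into $\X^{s_j,p_j}$ and into $\Le^{p_j}_{s_j}$. By Proposition~\ref{prop:textbook} it maps $Y$ boundedly into $\Z^{s,p}$ and into $\Le^p_s$. Restricting to $O$ gives the continuous inclusion $Y\subseteq\Z^{s,p}_\delta(O)$.

Conversely, consider the operators $Sg\coloneqq(g-\cK g)|_O$ and $Tg\coloneqq(\cK g)|_O$. By Lemma~\ref{lem:average}, $S:\X^{s_j,p_j}\to Y_j$ and $T:\Le^{p_j}_{s_j}\to Y_j$ are bounded. By Proposition~\ref{prop:textbook}, so are $S:\Z^{s,p}\to Y$ and $T:\Le^p_s\to Y$. Every $f\in\Z^{s,p}_\delta(O)$ satisfies $f=S\Ext f+T\Ext f$. Hence $f\in Y$ by \eqref{eq:extension}, and
\[
 \|f\|_Y\lesssim\|\Ext f\|_{\Z^{s,p}}+\|\Ext f\|_{\Le^p_s}\lesssim\|f\|_{\Z^{s,p}_\delta(O)}.
\]
This proves Theorem~\ref{thm:weighted}. \qed

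\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

It remains to identify $\X^{s,p}_\delta$ for $s\ne1/p$. At distance about $2^{-k}$ from $D$ we compare $f$ with its means over balls of radius $2^{-k}$ centered in $D$. We then telescope these means, starting from scale $1$ if $s<1/p$ and from the vanishing trace if $s>1/p$.

\subsection{Hardy's inequality}

Smoothness enters only through the next lemma.

\begin{lemma}
\label{lem:osc}
Let $p\in(1,\infty)$, $s\in[0,1]$ and $\lambda>0$. For $f\in\X^{s,p}$ the function
\[
 G(x)\coloneqq\fint_{\B(x,\lambda\delta(x))}|f(y)-f(x)|\dd y\qquad(x\notin\cl D)
\]
satisfies $\|G\|_{\Le^p_s}\le C\|f\|_{\X^{s,p}}$, with $C$ independent of $f$.
\end{lemma}

\begin{proof}
Choose a measurable $\omega$ with $|\omega|=1$ and $\omega(x,y)(f(y)-f(x))=|f(y)-f(x)|$. The linear operator
\[
 Lg(x)\coloneqq\fint_{\B(x,\lambda\delta(x))}\omega(x,y)\big(g(y)-g(x)\big)\dd y
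\]
satisfies $|Lg|\le Mg+|g|$ and, by \eqref{eq:poincare}, $|Lg|\le\lambda\delta\,M(|\nabla g|)$. So it is bounded $\Le^p\to\Le^p$ and $\W^{1,p}\to\Le^p_1$, with bounds independent of $\omega$. Apply Corollary~\ref{cor:endpoints} and note that $Lf=G$.
\end{proof}

\begin{proposition}
\label{prop:hardy}
Let $p\in(1,\infty)$. On $\R^d$ we have, with equivalent norms,
\[
 \X^{s,p}_\delta=\begin{cases}\X^{s,p}_D&\text{if }1/p<s\le1,\\ \X^{s,p}&\text{if }0\le s<1/p.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $f\in\X^{s,p}$ and $\sigma\coloneqq s-1/p\ne0$. For integers $k\ge0$ and $z\in D$ put
\[
 a_k(z)\coloneqq\fint_{\B(z,2^{-k})}f\dd x,\qquad b_k(z)\coloneqq\fint_{\B(z,2^{-k})}|f|\dd x.
\]
Jensen's inequality, Fubini's theorem and \eqref{eq:upper} give
\begin{equation}
\label{eq:means}
 \|b_k\|_{\Le^p(\mu)}^p\lesssim2^{kd}\int_{\R^d}|f(x)|^p\,\mu(\B(x,2^{-k}))\dd x\lesssim2^k\int_{\{\delta<2^{-k}\}}|f|^p\dd x.
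\end{equation}

\emph{Step 1: The inclusion ``$\subseteq$''.} Only $\sigma>0$ needs an argument. If $f\in\Le^p_s$, then the right-hand side of \eqref{eq:means} is at most $2^{-k\sigma p}\|f\|_{\Le^p_s}^p$, which is summable in $k$. Hence $b_k\to0$ holds $\mu$-almost everywhere. For $2^{-k-1}<r\le2^{-k}$ the mean of $|f|$ over $\B(z,r)$ is at most $2^db_k(z)$, and \eqref{eq:trace} follows.

For the converse we have to prove Hardy's inequality $\|f\|_{\Le^p_s}\lesssim\|f\|_{\X^{s,p}}$, assuming \eqref{eq:trace} if $\sigma>0$.

\emph{Step 2: Estimates at one scale.} Take $\kappa$ from Lemma~\ref{lem:geometry}, and $G$ from Lemma~\ref{lem:osc} with $\lambda\coloneqq3/\kappa$. The layers
\[
 \Sigma_k\coloneqq\{x\in\R^d:\kappa2^{-k}\le\delta(x)<2^{-k}\}\qquad(k\ge0)
\]
cover $\{0<\delta<1\}$ with bounded overlap. Thus the numbers $\gamma_k\coloneqq2^{ks}\|G\|_{\Le^p(\Sigma_k)}$ satisfy
\begin{equation}
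\label{eq:gamma}
 \|(\gamma_k)_k\|_{\ell^p}\lesssim\|G\|_{\Le^p_s}\lesssim\|f\|_{\X^{s,p}}.
\end{equation}
Equip the set of pairs
\[
 P_k\coloneqq\{(x,z)\in\Sigma_k\times D:|x-z|<2^{1-k}\}
\]
with the measure $2^{k(d-1)}\dd x\dd\mu(z)$. For $x\in\Sigma_k$ we have $\mu(\B(x,2^{1-k}))\approx2^{-k(d-1)}$ by \eqref{eq:D} and \eqref{eq:upper}. For $z\in D$ we have $|\Sigma_k\cap\B(z,2^{1-k})|\approx2^{-kd}$ by Lemma~\ref{lem:geometry} with $r=2^{-k}$. So, for functions $u=u(x)$ and $v=v(z)$,
\begin{equation}
\label{eq:marginals}
 \|u\|_{\Le^p(P_k)}\approx\|u\|_{\Le^p(\Sigma_k)},\qquad\|v\|_{\Le^p(P_k)}\approx2^{-k/p}\|v\|_{\Le^p(\mu)}.
\end{equation}
If $(x,z)\in P_k$, then $3\cdot2^{-k}\le\lambda\delta(x)\le\lambda2^{-k}$. Hence $\B(x,\lambda\delta(x))$ contains $\B(z,2^{-k})$ and $\B(z,2^{-k-1})$, and the three radii are comparable. It follows that
\[
 |f(x)-a_k(z)|+|f(x)-a_{k+1}(z)|\lesssim G(x)\qquad\text{on }P_k.
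\]
In particular, $|f|\lesssim|a_k|+G$ and $|a_k-a_{k+1}|\lesssim G$ on $P_k$. Taking $\Le^p(P_k)$-norms and using \eqref{eq:marginals}, we find
\begin{align}
 2^{ks}\|f\|_{\Le^p(\Sigma_k)}&\lesssim2^{k\sigma}\|a_k\|_{\Le^p(\mu)}+\gamma_k, \label{eq:layer}\\
 \|a_k-a_{k+1}\|_{\Le^p(\mu)}&\lesssim2^{-k\sigma}\gamma_k. \label{eq:increment}
\end{align}

\emph{Step 3: Summation over scales.} If $\sigma<0$, we write $a_k=a_0-\sum_{j<k}(a_j-a_{j+1})$ and note that $\|a_0\|_{\Le^p(\mu)}\lesssim\|f\|_{\Le^p}$ by \eqref{eq:means}. If $\sigma>0$, then \eqref{eq:trace} gives $a_k=\sum_{j\ge k}(a_j-a_{j+1})$ at $\mu$-almost every point. In both cases \eqref{eq:increment} yields
\[
 2^{k\sigma}\|a_k\|_{\Le^p(\mu)}\lesssim2^{-k|\sigma|}\|f\|_{\Le^p}+\sum_{j\ge0}2^{-|k-j||\sigma|}\gamma_j.
\]
By Young's convolution inequality and \eqref{eq:gamma}, the right-hand side has $\ell^p$-norm $\lesssim\|f\|_{\X^{s,p}}$. With \eqref{eq:layer} we arrive at
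\[
 \|f\|_{\Le^p_s}^p\lesssim\|f\|_{\Le^p}^p+\sum_{k\ge0}2^{ksp}\|f\|_{\Le^p(\Sigma_k)}^p\lesssim\|f\|_{\X^{s,p}}^p.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

By \eqref{eq:extension}, $\X^{s,p}_\delta(O)$ is the space of restrictions of functions in $\X^{s,p}_\delta$, and its norm is equivalent to the quotient norm. So Proposition~\ref{prop:hardy} also holds with $O$ in place of $\R^d$. Under the assumptions of Theorem~\ref{thm:main}, the left-hand side of \eqref{c} is therefore
\[
 \big\langle\X^{s_0,p_0}(O),\X^{s_1,p_1}_D(O)\big\rangle.
\]
The right-hand side is $\Z^{s,p}_D(O)$ if $s>1/p$ and $\Z^{s,p}(O)$ if $s<1/p$. Cases (C) and (R) of Definition~\ref{def:bracket} give \eqref{a} and \eqref{b}. This proves Theorem~\ref{thm:main}, and for $s=1/p$ we obtain Corollary~\ref{cor:critical}. \qed

\begin{remark}
\label{rem:correction}
The hypotheses of Theorem~\ref{thm:main} allow $s_0=s_1$ when $p_0<p_1$. Already on $\R^d$ we then have $(\Be^{s,p_0},\Be^{s,p_1})_{\theta,p}=\Be^{s,p}$, because $(1-\Delta)^{s/2}$ maps this couple isomorphically onto $(\Le^{p_0},\Le^{p_1})$. To see that \eqref{b} fails without the correction, let $O$ be a half-space, $D=\partial O$, $s_0=s_1=1/2$, $p_0=4/3$, $p_1=4$ and $\theta=1/6$. Then $p=3/2$ and $s<1/p$, and we have shown that the real interpolation space for $\X=\Be$ is $\Be^{s,p}(O)$. Suppose it were also $\W^{s,p}(O)$. Translating test functions far into $O$ and multiplying their extensions by a fixed cutoff in the normal variable, we would find that the norms of $\Be^{s,p}$ and $\W^{s,p}$ are equivalent on $\mathrm{C}_0^\infty(\R^d)$. But for $0<s<1$ these spaces coincide only if $p=2$ \cite[Sec.~2.3.9]{T83}.
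\end{remark}

\begin{remark}
\label{rem:ell}
Section~\ref{sec:weighted} uses nothing about $D\subseteq\cl O$ except $|\cl D|=0$. If $D$ satisfies \eqref{eq:D} with some $\ell\in(0,d)$ in place of $d-1$, then the rest of the proof needs only a change of exponents. Lemma~\ref{lem:geometry} now rests on the bound $|\B(z,r)\cap\{\delta<t\}|\lesssim t^{d-\ell}r^\ell$, the measure on $P_k$ is $2^{k\ell}\dd x\dd\mu(z)$, and $\sigma=s-(d-\ell)/p$. Hence Theorem~\ref{thm:main} holds for such $D$ with the thresholds $1/p_0$, $1/p_1$ and $1/p$ multiplied by $d-\ell$.
\end{remark}

\end{document}
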